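\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\vx}[1]{\langle #1 \rangle}

\title{On torsion in universal Lie nilpotent associative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\Z\langle X\rangle$ be the free unital associative ring on a countably infinite set $X$ and let $T^{(k)}$ be its ideal generated by the commutators of length $k$. The additive group of $\Z\langle X\rangle/T^{(k)}$ is torsion-free for $k\le 3$, and for $k=4$ its torsion subgroup is an elementary abelian $3$-group. Deryabina and Krasilnikov asked whether the torsion subgroup is trivial for $k=5$ and is an elementary abelian $3$-group for all $k>5$.

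We prove that every finite abelian group embeds in the additive group of $\Z\langle X\rangle/T^{(k)}$ for all sufficiently large $k$. For instance, there are elements of order $2$ for $k=19$ and of order $4$ for $k=73$. We also show that there are elements of order $3$ for $k=5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\Z\langle X\rangle$ be the free unital associative ring on a countably infinite set $X$. Our commutators are left-normed: $[a,b]=ab-ba$ and $[a,b,c]=[[a,b],c]$. Let $T^{(k)}$ be the two-sided ideal generated by all $[a_1,\dots,a_k]$ $(a_i\in A)$, so that $T^{(1)}=A$. Then $A/T^{(k)}$ is the universal Lie nilpotent associative ring of class $k-1$. Let $G^{(k)}$ denote the torsion subgroup of its additive group. This subgroup measures how far the identities of Lie nilpotent algebras depend on the characteristic of the ground field.

Clearly $G^{(2)}=0$. Bhupatiraju, Etingof, Jordan, Kuszmaul and Li \cite{BEJKL12} proved that $G^{(3)}=0$. Krasilnikov \cite{Kras13} found that $G^{(4)}$ is a non-trivial elementary abelian $3$-group, and a basis of this group was given in \cite{DK15}. Pchelintsev \cite{Pch20} showed that $G^{(5)}$ has no elements of prime order $p\ge5$. Cordwell, Fei and Zhou \cite[Appendix]{CFZ15} computed the quotients $T^{(k)}/T^{(k+1)}$ in small degrees and met no torsion other than elementary abelian $3$-groups; they record Krasilnikov's prediction that only $3$-torsion can occur. On the basis of these data Deryabina and Krasilnikov \cite[Section 1, Remark 1]{DK19} posed the following problem. \emph{Is $G^{(k)}$ a non-trivial elementary abelian $3$-group for every $k>5$, and is $G^{(5)}=0$?} The second question was also raised in \cite{DK15,dCK18}.

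Our main result shows that there is no restriction either on the primes or on the exponent.

\begin{theorem}\label{main}
Every finite abelian group is isomorphic to a subgroup of $G^{(k)}$ for all sufficiently large $k$.
\end{theorem}

We deduce Theorem \ref{main} from the more precise statement below.

\begin{theorem}\label{precise}
For each prime $p$ there is a positive integer $s$ with the following property. If $n,e\ge1$ and
\[
2ns+2(e-1)(p^2-1)+3\ \le\ k\ \le\ 2n(s+1)+1,
\]
then some multihomogeneous component of $A/T^{(k)}$ contains an element of order $p^e$. For $p=2$ one can take $s=8$.
\end{theorem}

Thus $G^{(54e-35)}$ contains an element of order $2^e$. For every $p$, the order that we obtain grows exponentially with $k$.

The answer to the second question is also negative.

\begin{theorem}\label{five}
The group $G^{(5)}$ contains an element of order $3$.
\end{theorem}

Let $A_\Q=\Q\langle X\rangle$ and let $J_j$ $(j\ge0)$ be the $\Q$-linear span of $T^{(2j+1)}$ in $A_\Q$. An element of $A$ has finite order modulo $T^{(2j+1)}$ precisely when it lies in $J_j$. To produce such elements we use the method of Dias and Krasilnikov \cite{DiasK}. They move along the ideals $T^{(k)}$ two steps at a time, and they draw the necessary relations from commutators that have an entry $x_1x_2$ $(x_i\in X)$. We need the following known facts.

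\begin{proposition}[see \cite{DiasK,GP15,SS90}]\label{filtration}
For all $i,j\ge0$,
\[
[J_j,A_\Q,A_\Q]\subseteq J_{j+1}\qquad\mbox{and}\qquad J_iJ_j\subseteq J_{i+j}.
\]
\end{proposition}

The first inclusion is \cite[Lemma 2]{GP15} and \cite[Proposition 1.3]{DiasK}. The second is \cite[Theorem 2.8]{SS90}; see also \cite[Theorem 1.1]{DK19}.

Our torsion elements for Theorem \ref{precise} are all built from the single polynomial
\begin{align*}
v(w;a,b;a',b')={}&[w,a,b'][b,a']+[w,b,a'][a,b']+[w,b,b'][a,a']\\
&+[a,a',b][w,b']+[a,a',b'][w,b]+[b,a',b'][w,a].
\end{align*}
It lies in $J_1$, and its second difference lies one step deeper.

\begin{proposition}\label{difference}
Let $w,c,d$ and $a_i,b_i$ $(1\le i\le4)$ be distinct variables. For $\{i,i'\}=\{1,2\}$ and $\{j,j'\}=\{3,4\}$ put
\[
v_{ij}=v(w;a_i,b_i;a_j,b_j)\,[a_{i'},b_{i'}]\,[a_{j'},b_{j'}].
\]
Then $(v_{13}-v_{23}-v_{14}+v_{24})\,[c,d]\in J_2$.
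\end{proposition}

Proposition \ref{difference} allows us to turn the top cycles of a chessboard complex into polynomials lying deep in the filtration $J_j$. The group $\Z/p\times\Z/p$ acts freely on this complex, and its homology yields an element of finite order divisible by $p$. Products of such elements have orders divisible by high powers of $p$. We detect them by an explicit function on monomials.

\medskip
\noindent\textbf{Remarks.}
1. By Theorem \ref{precise}, for each prime $p$ some quotient $T^{(i)}/T^{(i+1)}$ has $p$-torsion, contrary to the prediction in \cite{CFZ15}. For $p=2$ this happens for some $i\le18$.

2. Let $F$ be a field of characteristic $p>0$ and let $k$ be large. Then some multihomogeneous component of $F\otimes (A/T^{(k)})$ has larger dimension than the same component over $\Q$. So the Hilbert series of relatively free Lie nilpotent algebras detect every prime.

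3. The degrees of the elements in Theorem \ref{precise} are far beyond the range of the tables in \cite{CFZ15}. The element constructed for Theorem \ref{five} has degree $7$, but it lies outside $T^{(4)}$. This is compatible with the absence of torsion in $T^{(4)}/T^{(5)}$ in those tables.

4. Lemma \ref{weight} below is a combinatorial version of the use of tensor products of Grassmann algebras as Lie nilpotent models, as in \cite{DK17}. The functions $h_{xy}$ are the Heaviside functions of Varchenko and Gelfand \cite{VG87}. The connectivity of chessboard complexes is well known \cite{BLVZ94}, and the comparison of free actions in Lemma \ref{seed} is the usual Borsuk--Ulam argument \cite{Dold83}. For $p$-torsion in other relatively free rings and groups see \cite{Drensky86,Stohr87}.

5. We do not determine $G^{(k)}$, and we make no claim that our values of $k$ are the smallest possible. The elements in Theorem \ref{precise} are not multilinear.

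\section{Preliminaries}

Recall that modulo $T^{(3)}$ all commutators are central and
\[
[x_1,x_2][x_3,x_4]+[x_1,x_3][x_2,x_4]\equiv0 .
\]
Hence a product of commutators of length $2$ is alternating in its entries modulo $T^{(3)}$. The products $x_{i_1}\cdots x_{i_l}[x_{j_1},x_{j_2}]\cdots[x_{j_{2t-1}},x_{j_{2t}}]$ with $i_1\le\dots\le i_l$ and $j_1<\dots<j_{2t}$ form a $\Z$-basis of $A/T^{(3)}$ \cite[Proposition 3.2]{BEJKL12}.

\begin{lemma}\label{substitution}
Let $f\in J_j$ be linear in a variable $x$ and let $g\in J_i$. Then $f|_{x=g}\in J_{i+j}$.
\end{lemma}

\begin{proof}
We may assume that $f=u_0[u_1,\dots,u_{2j+1}]u'$, where the $u_l$ and $u'$ are monomials. If $x$ occurs in $u_0$ or $u'$, we use $J_iJ_j\subseteq J_{i+j}$. Otherwise, by the Jacobi identity, we may assume that $x$ occurs in $u_1$, and we apply the first inclusion of Proposition \ref{filtration} $j$ times.
\end{proof}

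Let $I\subset X$ be a finite linearly ordered set and let $P_I\subset A$ be the group of multilinear polynomials in $I$. Functions on the monomials of $P_I$ will be extended by linearity. For $S\subseteq I$ let $\sgn_S(u)$ be the sign of the permutation in which the elements of $S$ occur in the monomial $u$. An \emph{order function of} $S$ is a function that depends only on this permutation. We say that a function has \emph{weight at most $q$} if it is a $\Q$-linear combination of products
\begin{equation}\label{product}
\sgn_S\cdot\,\phi_1\cdots\phi_t ,
\end{equation}
where $\phi_j$ is an order function of a non-empty set $I_j$ and $\sum_j(|I_j|-1)\le q$.

\begin{lemma}\label{weight}
A function of weight at most $q$ vanishes on $P_I\cap J_{q+1}$.
\end{lemma}

\begin{proof}
We evaluate (\ref{product}) on $u_0[u_1,\dots,u_{2q+3}]u'$, where the $u_i$ and $u'$ are monomials. A term of the expansion is given by $2q+2$ choices: for $i\ge2$, the monomial $u_i$ is written either to the right or to the left of the product formed from $u_1,\dots,u_{i-1}$. Reversing one choice changes the sign of the term.

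For $1\le l<i$ the relative position of $u_l$ and $u_i$ depends only on the choice made for $u_i$. Therefore $\phi_j$ depends on at most $|I_j|-1$ choices. Reversing the choice for $u_i$ changes $\sgn_S$ only if each of $u_i$ and $u_1\cdots u_{i-1}$ contains an odd number of elements of $S$. This cannot happen for two consecutive values of $i$, so $\sgn_S$ depends on at most $q+1$ choices. Hence some choice does not affect (\ref{product}), and the terms cancel in pairs.
\end{proof}

Put $h_{xy}(u)=1$ if $x$ stands to the left of $y$ in $u$, and $h_{xy}(u)=0$ otherwise. Let $\theta_x$ $(x\in I)$ be the generators of an exterior algebra. For $S\subseteq I$ let $\theta_S$ be the increasing product of the $\theta_x$ $(x\in S)$, and put
\[
\psi_S(u)=\prod_{x<y;\ x,y\in S}\bigl(1+h_{xy}(u)\,\theta_x\theta_y\bigr).
\]

\begin{lemma}\label{pfaffian}
Let $I=W\sqcup Z$, where the elements of $W$ precede those of $Z$. For $w\in W$ put $\ell_w=\sum_{a\in Z}h_{wa}\theta_a$, and let $L\subseteq W$. Then each coefficient of $\psi_Z\prod_{w\in L}\ell_w$ is a $\Q$-linear combination of products $\sgn_S\cdot\,\phi$, where $\phi$ is an order function of $L$.
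\end{lemma}

\begin{proof}
Let $\omega(u)$ be the sum of $\theta_x\theta_y$ over the pairs $x,y\in S$ with $x$ to the left of $y$ in $u$. Then $\exp\omega(u)=\sum\sgn_{S'}(u)\theta_{S'}$, where $S'$ runs over the subsets of $S$ of even size. Also
\[
\psi_S(u)=\exp\Bigl(\tfrac12\sum_{x<y;\ x,y\in S}\theta_x\theta_y\Bigr)\exp\bigl(\tfrac12\omega(u)\bigr).
\]
Hence the coefficients of every $\psi_S$ have weight at most $0$. Now
\[
\psi_Z\prod_{w\in L}(1+\theta_w\ell_w)=\psi_L^{-1}\,\psi_{L\cup Z},
\]
and the coefficients of $\psi_L^{-1}$ are order functions of $L$. It remains to compare the terms divisible by $\theta_L$.
\end{proof}

Suppose that we are given $s$ \emph{slots} and an infinite set $\mathcal B$. The \emph{chessboard complex} $K$ has vertices $\vx{t,B}$, where $t$ is a slot and $B\in\mathcal B$. A set of vertices is a face if its slots are distinct and its elements of $\mathcal B$ are distinct. We write an oriented face as the exterior product of its vertices. Chain complexes are integral and augmented. Let $\mathcal Z\subset C_{s-1}(K)$ be the group of cycles of top dimension. An \emph{octahedron} is a cycle
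\[
\prod_t\bigl(\vx{t,B_t^+}-\vx{t,B_t^-}\bigr)
\]
in which the $2s$ elements $B_t^\pm$ are distinct.

\begin{lemma}\label{chessboard}
The sequence
\begin{equation}\label{resolution}
0\to\mathcal Z\to C_{s-1}(K)\to\dots\to C_0(K)\to\Z\to0
\end{equation}
is exact. Let $z\in\mathcal Z$ and let $O_1,\dots,O_s\in\mathcal B$ be distinct elements that do not occur in $z$. Then $z$ is an integral combination of octahedra involving only the $O_t$ and the elements that occur in $z$.
\end{lemma}

\begin{proof}
Let $z$ be a cycle of any dimension and choose the $O_t$ as above. We work in the subcomplex in which $O_t$ may occur only in the slot $t$. Let $\eta_t$ multiply a face on the left by $\vx{t,O_t}$ if the slot $t$ is vacant, and send it to $0$ otherwise. The chain map $1-\partial\eta_t-\eta_t\partial$ kills the faces in which $t$ is vacant, and in the other faces it replaces $\vx{t,B}$ by $\vx{t,B}-\vx{t,O_t}$. The composite of these $s$ maps is homotopic to the identity. It kills the faces of dimension less than $s-1$ and sends each top face of $z$ to an octahedron. Both assertions follow.
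\end{proof}

From now on $p$ is a prime and $m=p^2$. Let $\Gamma\cong\Z/p\times\Z/p$ be a regular subgroup of the symmetric group $S_m$. Its normalizer is $\Gamma\rtimes\Aut\Gamma$. Let $P$ be the group of multilinear polynomials in $w_1,\dots,w_m$, let $P'=P\cap T^{(3)}$ and let $N=P/P'$. These are $S_m$-modules. Let $\varepsilon$ denote the sum of the coefficients, viewed as a map $P\to\Z$ or $N\to\Z$. We refer to \cite{Brown82} for Tate cohomology $\hat H^*$.

\begin{lemma}\label{homology}
There is an even $r>0$ such that, for $s=rm$, the operator $\sum_{g\in\Aut\Gamma}g_*$ is non-zero on the image of $\varepsilon_*\colon H_s(\Gamma,N)\to H_s(\Gamma,\Z)$. For $p=2$ one can take $r=2$.
\end{lemma}

\begin{proof}
We use the following standard facts (see \cite{Lewis68}). In positive degrees $H^*(\Gamma,\Z)$ is killed by $p$. The group $H^2$ has a basis $x,y$, and $\Aut\Gamma=GL(H^2)$. The group $H^3$ is spanned by an element $\xi$, and $g\xi=\det(g)\xi$. The map $h\mapsto\xi h$ is injective on the polynomial ring $\F_p[x,y]$. If $p=2$ then $\xi^2=x^2y+xy^2$. We also use the natural isomorphism
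\[
H^{s+1}(\Gamma,M^*)\cong\Hom\bigl(H_s(\Gamma,M),\Q/\Z\bigr),
\]
where $M$ is a $\Gamma$-lattice and $M^*=\Hom(M,\Z)$.

Suppose first that $p$ is odd. The product $ab+ba$ is commutative and associative modulo $T^{(3)}$. The corresponding product of $w_1,\dots,w_m$ is an invariant element of $N$ on which $\varepsilon$ takes the value $2^{m-1}$. Hence $\varepsilon_*$ is surjective. It therefore suffices to find a homogeneous $h\in\F_p[x,y]$ of degree $s/2-1$ with
\[
\operatorname{tr}h:=\sum_g\det(g)\,gh\ne0 ,
\]
for then $\sum_g g(\xi h)\neq0$ in $H^{s+1}(\Gamma,\Z)$.

Distinct automorphisms of the field $\F_p(x,y)$ are linearly independent, so $\operatorname{tr}$ is non-zero on this field. The map $\operatorname{tr}$ is linear over the invariants, and every fraction can be written with an invariant denominator. So $\operatorname{tr}h_0\neq0$ for some homogeneous polynomial $h_0$. The action of the scalar matrices shows that $\deg h_0\equiv-2\pmod{p-1}$. We may multiply $h_0$ by the Dickson invariants, whose degrees $p^2-p$ and $p^2-1$ have greatest common divisor $p-1$. Hence $\operatorname{tr}\ne0$ in every sufficiently large degree congruent to $-2$ modulo $p-1$. So any sufficiently large even $r$ with $r/2\equiv-1\pmod{p-1}$ will do.

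Now let $p=2$ and $s=8$. We have $\sum_g g(\xi x^2y)=\xi(x^2y+xy^2)=\xi^3$. By duality it suffices to check that $\xi^3\varepsilon\ne0$ in $H^9(\Gamma,N^*)$.

The basis of $A/T^{(3)}$ shows that $N$ is a free module over the group $\langle(12),(34)\rangle$, with free generators $w_1w_2w_3w_4$ and $w_1[w_2,w_3]w_4$. The three involutions of $\Gamma$ are conjugate in $S_4$ to $(12)(34)$. So $N$ and $N^*$ are free over each proper subgroup of $\Gamma$. Let $\Gamma$ act on the boundary of the regular octahedron by the half-turns about its three diagonals. The chain complex
\[
0\to\Z\to C_2\to C_1\to C_0\to\Z\to0
\]
defines a class in $H^3(\Gamma,\Z)$. All stabilizers of cells are proper, so the modules $C_i\otimes N^*$ are free. Hence multiplication by this class is bijective on $\hat H^*(\Gamma,N^*)$.

Since $[w_1w_2,w_3w_4]\equiv[w_2w_1,w_4w_3]\pmod{T^{(3)}}$, the element $w_1w_2w_3w_4+w_4w_3w_2w_1$ of $N$ is $\Gamma$-invariant. The value of $\varepsilon$ on it is $2$, whereas the value of a norm $\sum_{\gamma\in\Gamma}\gamma\phi$ $(\phi\in N^*)$ is divisible by $4$. Thus $\varepsilon\ne0$ in $\hat H^0(\Gamma,N^*)$. It follows that the class above is non-zero, so it equals $\xi$, and that $\xi^3\varepsilon\ne0$.
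\end{proof}

Fix $r$ and $s=rm$ as in Lemma \ref{homology}. As slots we take the pairs $(i,j)$ with $1\le i\le m$ and $1\le j\le r$, and we call $i$ the \emph{row} of the slot. The group $S_m$ acts on $K$ by permuting the rows, and $\Gamma$ acts freely on the non-empty faces. We orient the top faces by the lexicographic order of the slots. Since $r$ is even, $S_m$ preserves these orientations.

\begin{lemma}\label{seed}
There is an element $\alpha\in P\otimes\mathcal Z$ with the following properties.
\begin{itemize}
\item[i)] $\sum_{\gamma\in\Gamma}\gamma\alpha\in P'\otimes\mathcal Z$.
\item[ii)] Let $Y$ be an $(s-1)$-dimensional cell complex on which $S_m$ acts, the action of $\Gamma$ on the cells being free. Let $\kappa\colon C(K)\to C(Y)$ be an $S_m$-equivariant chain map preserving the augmentation. Then there is an $S_m$-invariant homomorphism $\phi$ from the group of $(s-1)$-cycles of $Y$ to $\F_p$ such that $\phi(\kappa\varepsilon\alpha)\ne0$.
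\end{itemize}
\end{lemma}

\begin{proof}
For a subgroup $\Delta\le\Gamma$ let $I_\Delta$ be the augmentation ideal of $\Z\Delta$. By (\ref{resolution}), we have $H_s(\Delta,M)\cong\hat H^{-1}(\Delta,M\otimes\mathcal Z)$ for every $\Delta$-module $M$. The latter group is the kernel of the norm of $\Delta$ on $M\otimes\mathcal Z$, taken modulo $I_\Delta(M\otimes\mathcal Z)$. By Lemma \ref{homology} we can choose $\alpha$ satisfying i) such that the class $[z]\in H_s(\Gamma,\Z)$ of $z=\varepsilon\alpha$ satisfies $\sum_{g\in\Aut\Gamma}g_*[z]\ne0$.

Let $z'=\sum gz$, where $g$ runs over representatives of the cosets $\Gamma g$ in $S_m$. The norm of $\Gamma$ kills $z'$. Modulo $I_\Gamma\mathcal Z$, a double coset $\Gamma g\Gamma$ contributes to $z'$ the element
\[
g\sum_{\gamma\in\Delta\backslash\Gamma}\gamma z,\qquad\mbox{where }\ \Delta=\Gamma\cap g^{-1}\Gamma g .
\]
The last sum is killed by the norm of $\Delta$. If $\Delta\ne\Gamma$ then $\Delta$ is cyclic, so $H_s(\Delta,\Z)=0$ because $s$ is even. In this case the sum lies in $I_\Delta\mathcal Z$ and the contribution lies in $I_\Gamma\mathcal Z$. Hence $[z']=\sum_{g\in\Aut\Gamma}g_*[z]\ne0$.

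The subgroup $H_s(\Gamma,\Z)$ of $\mathcal Z/I_\Gamma\mathcal Z$ is killed by $p$. It is a direct summand, since the quotient embeds in the free abelian group $C_{s-1}(K)/I_\Gamma C_{s-1}(K)$. So there is a $\Gamma$-invariant homomorphism $c\colon\mathcal Z\to\F_p$ with $c(z')\ne0$.

The $\Gamma$-modules $C_q(Y)$ $(q\ge0)$ are free and (\ref{resolution}) is exact. Hence there is a $\Gamma$-equivariant chain map $\chi\colon C(Y)\to C(K)$ preserving the augmentation. The usual construction of a chain homotopy shows that the restriction of $\chi\kappa-1$ to $\mathcal Z$ extends to a $\Gamma$-map $C_{s-1}(K)\to\mathcal Z$. Since $z'\in I_\Gamma C_{s-1}(K)$, we get $\chi\kappa z'\equiv z'\pmod{I_\Gamma\mathcal Z}$. Now put $\phi(y)=\sum c(\chi(gy))$, with $g$ running over the same representatives as before. Then $\phi$ is $S_m$-invariant and $\phi(\kappa z)=c(z')\ne0$.
\end{proof}

\section{Proofs of Theorem \ref{five} and of Proposition \ref{difference}}

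Let $\Sigma$ be an ordered set consisting of an odd number, at least $7$, of variables. Given distinct $x,y,t\in\Sigma$, extend them to an arrangement $(x,y,t,x_4,x_5,\dots)$ of $\Sigma$ and put
\begin{equation}\label{lambda}
\lambda(xy|t)=\pm\,[x,y,t][x_4,x_5][x_6,x_7]\cdots ,
\end{equation}
where $\pm$ is the sign of the arrangement. Since $J_1J_1\subseteq J_2$, the class of $\lambda(xy|t)$ modulo $J_2$ does not depend on the extension. Modulo $J_2$ we have
\begin{equation}\label{jacobi}
\lambda(xy|t)\equiv\lambda(yx|t),\qquad \lambda(xy|t)+\lambda(yt|x)+\lambda(tx|y)\equiv0 .
\end{equation}

\begin{lemma}\label{potential}
Fix $o\in\Sigma$. There are elements $Y_{xy}\in A_\Q$ such that, for all distinct $x,y,t\in\Sigma\setminus\{o\}$,
\[
\lambda(xy|t)\equiv Y_{xy}+Y_{yx}-Y_{xt}-Y_{yt}\pmod{J_2}.
\]
\end{lemma}

\begin{proof}
We compute modulo $J_2$. Let $x_1,\dots,x_4,t,o,y$ be distinct elements of $\Sigma$ and let
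\[
g=[x_1,x_2][x_3,x_4]+[x_1,x_3][x_2,x_4]\in J_1.
\]
As in \cite[Lemma 2.2]{DiasK}, we expand a commutator that has a product of two variables as an entry:
\[
[g,to,y]=t[g,o,y]+[t,y][g,o]+[g,t][o,y]+[g,t,y]o .
\]
By Proposition \ref{filtration} this gives $[g,t][o,y]+[g,o][t,y]\equiv0$. We expand $[g,t]$ and $[g,o]$ by the Leibniz rule and multiply by commutators in the remaining variables. It follows that
\[
\lambda(x_1x_2|t)+\lambda(x_3x_4|t)-\lambda(x_1x_3|t)-\lambda(x_2x_4|t)
\]
does not change when $t$ is replaced by $o$. In other words, for fixed $t$ the symmetric function $\mu(x,y)=\lambda(xy|o)-\lambda(xy|t)$ on $\Sigma\setminus\{t,o\}$ satisfies
\[
\mu(x_1,x_2)+\mu(x_3,x_4)\equiv\mu(x_1,x_3)+\mu(x_2,x_4).
\]
Hence the class of $Y_{xt}=\frac12\bigl(\mu(x,y)+\mu(x,y')-\mu(y,y')\bigr)$ is independent of $y$ and $y'$, and $\mu(x,y)\equiv Y_{xt}+Y_{yt}$. Thus
\[
\lambda(xy|t)\equiv\lambda(xy|o)-Y_{xt}-Y_{yt}.
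\]

Put $\delta_{xy}=\lambda(xy|o)-Y_{xy}-Y_{yx}$. By (\ref{jacobi}), $\delta_{xy}+\delta_{yt}+\delta_{tx}\equiv0$. The four such relations on a set $\{x,y,t,t'\}$ give $2\delta_{xy}\equiv2\delta_{tt'}$. Since $|\Sigma\setminus\{o\}|\ge5$, all the $\delta_{xy}$ are congruent to each other, and therefore to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{difference}]
Let $\Sigma=(w,a_1,b_1,\dots,a_4,b_4,c,d)$ and $o=d$. Write $a,b,a',b'$ for $a_i,b_i,a_j,b_j$. Permuting the pairs $(a_l,b_l)$ is an even permutation of $\Sigma$. Comparing signs with (\ref{lambda}), we obtain
\begin{align*}
v_{ij}[c,d]\equiv{}&\lambda(wa|b')+\lambda(wb|a')-\lambda(wb|b')\\
&+\lambda(aa'|b)-\lambda(aa'|b')+\lambda(ba'|b')\pmod{J_2}.
\end{align*}
By Lemma \ref{potential}, the right-hand side is congruent to
\[
(Y_{wa}+Y_{aw}-Y_{ab})-Y_{wa'} .
\]
The first summand depends only on $i$ and the second only on $j$. The result follows.
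\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Let $\Sigma=(x_1,\dots,x_7)$ and $o=x_7$. We write $i$ for $x_i$, and in (\ref{lambda}) we always take $[x_6,x_7]$ as the last factor. Put
\begin{align*}
f_1&=\lambda(12|3)+\lambda(14|3)-\lambda(24|3)+\lambda(23|1)+\lambda(34|1)-\lambda(24|1),\\
f_2&=\lambda(12|5)+\lambda(14|5)+\lambda(23|5)+\lambda(34|5)-2\lambda(24|5)-2\lambda(13|5).
\end{align*}
Let $s_{ij}=Y_{ij}+Y_{ji}$. By Lemma \ref{potential}, both $f_1$ and $f_2$ are congruent modulo $J_2$ to
\[
s_{12}+s_{14}+s_{23}+s_{34}-2s_{24}-2s_{13}.
\]
So $f=f_1-f_2$ has finite order modulo $T^{(5)}$.

By \cite[Corollary 1.4]{DK15}, the polynomial $[x_1,x_2,x_3][x_4,x_5]$ is alternating modulo $T^{(4)}$. Hence
\[
f\equiv2\,[x_1,x_2,x_3][x_4,x_5][x_6,x_7]\pmod{T^{(4)}}.
\]
The last product has order $3$ modulo $T^{(4)}$: three times it lies in $T^{(4)}$ \cite[Corollary 2.4]{Kras13}, while the product itself does not \cite[Theorem 1.1]{DK15}. Therefore the order of $f$ modulo $T^{(5)}$ is divisible by $3$.
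\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{precise}}

We keep $p,m,r,s$ and $\alpha$ from Section 2. Split $X$ into two infinite sets, the \emph{anchors} and the \emph{auxiliary variables}. The variables $w_1,\dots,w_m$ are anchors. Split the auxiliary variables into \emph{quadruples} $z=(a_z,b_z,c_z,d_z)$, and split the quadruples into \emph{blocks} of $4(s+1)$ quadruples each. Let $\mathcal B$ be the set of blocks. We order $X$ so that the anchors come first and the variables $a_z<b_z<c_z<d_z$ of each quadruple are consecutive. This also orders the quadruples.

Put $\omega_z=[a_z,b_z][c_z,d_z]$. For a finite set $R$ of quadruples let $\Omega_R$ be the increasing product of the $\omega_z$ $(z\in R)$. For distinct $z,z'\in R$ put
\[
v_R(w;z,z')=v(w;a_z,b_z;a_{z'},b_{z'})\,[c_z,d_z]\,[c_{z'},d_{z'}]\,\Omega_{R\setminus\{z,z'\}} .
\]
Since $v\in J_1$, the commutators that follow $v$ here can be permuted modulo $J_2$. So Proposition \ref{difference} gives, for distinct $z_1,\dots,z_4\in R$,
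\begin{equation}\label{second}
v_R(w;z_1,z_3)-v_R(w;z_2,z_3)-v_R(w;z_1,z_4)+v_R(w;z_2,z_4)\in J_2 .
\end{equation}

\medskip
First we turn $\alpha$ into a polynomial. Let $\mathcal B_0$ consist of the blocks that occur in $\alpha$ and of $s$ further blocks. Let $K_0\subset K$ be the subcomplex defined by $\mathcal B_0$, and let $R_*$ be the set of quadruples in these blocks. We call the pair of slots $(i,2l-1)$, $(i,2l)$ the \emph{box} $(i,l)$.

A \emph{distribution} $D$ consists of pairwise disjoint sets $R_{il}\subseteq R_*$, one for each box, together with distinct \emph{marked} quadruples $z_{il},z'_{il}\in R_{il}$ for the first and the second slot of the box. Let $R_0$ be the set of the remaining elements of $R_*$. Define
\[
g_{i0}=w_i,\qquad g_{il}=v_{R_{il}}(g_{i,l-1};z_{il},z'_{il})\qquad(1\le l\le r/2),
\]
and for $f\in P$ put
\[
f[D]=f(g_{1,r/2},\dots,g_{m,r/2})\,\Omega_{R_0}.
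\]
This polynomial is multilinear in $w_1,\dots,w_m$ and the variables of $R_*$.

\begin{lemma}\label{moving}
Suppose that a block $B$ is contained in $R_0$, and fix a box. For $E\subseteq B$ let $D_E$ be obtained from $D$ by moving $E$ to this box, without changing the marks. Then
\[
f[D]\equiv\sum_{\emptyset\ne E\subseteq B}(-1)^{|E|-1}f[D_E]\pmod{J_{s+1}}.
\]
\end{lemma}

\begin{proof}
In $\sum_{E\subseteq B}(-1)^{|E|}f[D_E]$ replace each factor $\omega_z$ $(z\in B)$ by a new variable $y_z$. The resulting polynomial is linear in each $y_z$ and vanishes for $y_z=1$. By the Poincar\'e--Birkhoff--Witt theorem, it is a combination of products of variables and commutators of variables in which every $y_z$ stands inside a commutator.

Now substitute $\omega_z$ for $y_z$. A commutator of length $2$ containing some $y_z$ falls into $J_1$. A commutator of length $l\ge3$ lies in $J_{\lfloor(l-1)/2\rfloor}$, and $\lfloor(l-1)/2\rfloor\ge l/4$. So a commutator that contains $t$ of the variables $y_z$ falls into some $J_j$ with $j\ge t/4$. Since $|B|=4(s+1)$, each product lies in $J_{s+1}$.
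\end{proof}

Define an additive map $\iota\colon P\otimes C_{s-1}(K_0)\to A$ by
\begin{equation}\label{iota}
\iota\Bigl(f\otimes\prod_t\vx{t,B_t}\Bigr)=\sum_{(E_t)}\ \prod_t(-1)^{|E_t|-1}\ f[D(E)] .
\end{equation}
Here $E_t$ runs over the non-empty subsets of $B_t$. The distribution $D(E)$ puts $E_t$ in the box containing the slot $t$ and marks $\min E_t$ for this slot. The map $\iota$ is $S_m$-equivariant.

\begin{lemma}\label{deep}
Let $F=\iota(\alpha)$. Then $F\in J_s$ and $\sum_{\gamma\in\Gamma}\gamma F\in J_{s+1}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{chessboard} and \ref{seed} i), it suffices to prove the following for every octahedron $o=\prod_t(\vx{t,B_t^+}-\vx{t,B_t^-})$ in $K_0$: the polynomial $\iota(f\otimes o)$ lies in $J_s$ if $f\in P$, and in $J_{s+1}$ if $f\in P'$.

Consider a term $f[D]$ of $\iota(f\otimes o)$. For each slot $t$, one of the blocks $B_t^\pm$ supplies the mark and the other is contained in $R_0$. We apply Lemma \ref{moving} to the latter block and to the box containing $t$, for each $t$ in turn. Modulo $J_{s+1}$ we obtain
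\[
\iota(f\otimes o)\equiv\sum_{(E_t^+,E_t^-)}\ \prod_t(-1)^{|E_t^+|+|E_t^-|}\ \sum_{(\epsilon_t)}\Bigl(\prod_t\epsilon_t\Bigr)f[D(E,\epsilon)] .
\]
Here $E_t^\pm$ runs over the non-empty subsets of $B_t^\pm$, and $\epsilon_t=\pm1$. The distribution $D(E,\epsilon)$ puts $E_t^+\cup E_t^-$ in the box containing $t$ and marks $\min E_t^{\epsilon_t}$.

In the inner sum the sets $R_{il}$ are fixed and only the marks vary. So this sum equals $f(q_1,\dots,q_m)\Omega_{R_0}$, where $q_i$ is obtained from $w_i$ by $r/2$ successive substitutions into polynomials of the form (\ref{second}). By Lemma \ref{substitution}, $q_i\in J_r$. Since $rm=s$, the same lemma shows that the inner sum lies in $J_s$, and that it lies in $J_{s+1}$ if $f\in P'$.
\end{proof}

\medskip
Next we describe the complex in which $F$ will be detected. Its vertices are the symbols $\vx{i,a}$, where $1\le i\le m$ and $a$ is either an auxiliary variable or $0$. We call the vertices $\vx{i,0}$ \emph{special}. A set $U$ of vertices is \emph{admissible} if it has at most $r$ vertices in each row $i$ and no auxiliary variable occurs in it twice. Let $Y$ be the complex with one simplex for each pair consisting of a non-empty admissible set $U$ and a linear order on the special vertices of $U$. The faces of a simplex are given by the subsets of $U$ with the induced order. The complex $Y$ has dimension $s-1$, and $S_m$ acts on it by permuting the rows. An element that fixes a simplex must fix a row. Hence $\Gamma$ acts freely on the simplices.

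For distinct quadruples $z,z'$ put
\[
\wp_i(z,z')=\vx{i,a_z}\vx{i,b_{z'}}+\vx{i,b_{z'}}\vx{i,b_z}+\vx{i,b_z}\vx{i,a_{z'}} .
\]
This is a path with boundary $\vx{i,a_{z'}}-\vx{i,a_z}$. Let $z_B$ be the greatest quadruple of a block $B$. A face of $K$ is a product of vertices and edges, at most one from each box. For a box in row $i$, replace a vertex with block $B$ by $\vx{i,a_{z_B}}$. Replace an edge with the block $B$ in the first slot and $B'$ in the second by $\wp_i(z_B,z_{B'})$. This defines an $S_m$-equivariant chain map $\kappa\colon C(K)\to C(Y)$ that preserves the augmentation.

Let $u$ be a multilinear monomial with set of anchors $W$ and set of auxiliary variables $Z$. Take the ordinary tensor product of the exterior algebra on the symbols $\vx{w,a}$ and the exterior algebra on the $\theta_a$. In it, let $\pi(u)$ be the sum of those terms of
\[
\bigl(1\otimes\psi_Z(u)\bigr)\prod_{w\in W,\ a\in Z}\bigl(1+h_{wa}(u)\,\vx{w,a}\otimes\theta_a\bigr)
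\]
that are divisible by $1\otimes\theta_Z$. All the factors here commute. Thus $\pi(u)$ is a sum over \emph{coverings} of $Z$, that is, over sets of edges $xy$ (with $y\in Z$ and $x<y$) such that each element of $Z$ lies on exactly one edge. The term of a covering is a fixed element multiplied by the product of the $h_{xy}(u)$ over its edges. We identify $\vx{w_i,a}$ with $\vx{i,a}$.

Call a multilinear polynomial \emph{proper} if it vanishes whenever one of its auxiliary variables is replaced by $1$. All the polynomials $v_R$, $g_{il}$ and $f[D]$ are proper.

\begin{lemma}\label{multiplicative}
Let $f$ and $g$ be proper multilinear polynomials with no auxiliary variable in common.
\begin{itemize}
\item[i)] If they have no anchor in common, then $\pi(fg)=\pi(f)\pi(g)$.
\item[ii)] If $w$ is the only anchor in each of them, then $\pi(f|_{w=g})=\pi(f)\pi(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
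Suppose that a covering joins an auxiliary variable $a$ of $g$ to a variable not in $g$. Then its term does not depend on the position of $a$ inside the monomial of $g$. Since $g|_{a=1}=0$, this covering contributes $0$. In case i) the same holds with $f$ and $g$ interchanged. Each remaining covering is the union of a covering for $f$ and a covering for $g$, and its term is the product of their terms.
\end{proof}

\begin{lemma}\label{value}
If $Z$ is the set of auxiliary variables of $F$, then $\pi(F)=\kappa\varepsilon\alpha\otimes\theta_Z$.
\end{lemma}

\begin{proof}
For auxiliary variables $x,y,t$ we find directly that
\[
\pi([x,y])=1\otimes\theta_x\theta_y,\qquad \pi([x,y,t])=0,\qquad \pi([w_i,x,y])=\vx{i,x}\vx{i,y}\otimes\theta_x\theta_y .
\]
By Lemma \ref{multiplicative}, the last three summands of $v$ contribute $0$. The first three give
\[
\pi\bigl(v(w_i;a_z,b_z;a_{z'},b_{z'})\bigr)=\wp_i(z,z')\otimes\theta_{a_z}\theta_{b_z}\theta_{a_{z'}}\theta_{b_{z'}} .
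\]
Applying Lemma \ref{multiplicative} repeatedly, we obtain
\[
\pi(f[D])=\varepsilon(f)\prod_{i,l}\wp_i(z_{il},z'_{il})\otimes\theta_Z .
\]
This depends only on the marks of $D$. The sum of $(-1)^{|E|-1}$ over the subsets $E\subseteq B$ with $\min E=z$ equals $1$ if $z=z_B$ and $0$ otherwise. The result now follows from (\ref{iota}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
By renaming the blocks, choose copies $\alpha_1,\dots,\alpha_n$ of $\alpha$ with pairwise disjoint sets $\mathcal B_0$. Let $F_1,\dots,F_n$ be the corresponding polynomials, written in pairwise disjoint sets of anchors $W_\nu=\{w_{\nu1},\dots,w_{\nu m}\}$. Let $Z$ be the set of all auxiliary variables of the $F_\nu$, let $I=W_1\cup\dots\cup W_n\cup Z$, and let $\widetilde F=F_1\cdots F_n\in P_I$. The group $S_m^n$ acts on $P_I$, its $\nu$th factor permuting $W_\nu$.

Let $f$ be obtained from $\widetilde F$ by identifying, for each $\nu$, all variables of $W_\nu$ with one another. After this identification $\sum_{\gamma\in\Gamma}\gamma F_\nu$ becomes $m$ times the image of $F_\nu$. So Lemma \ref{deep} gives
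\[
\widetilde F\in J_{ns}\qquad\mbox{and}\qquad f\in J_{n(s+1)} .
\]
Since $k\le2n(s+1)+1$, the element $f$ has finite order modulo $T^{(k)}$. We will show that this order is divisible by $p^e$.

It suffices to construct an $S_m^n$-invariant function $\Psi\colon P_I\to\Z$ such that
\begin{equation}\label{goal}
\Psi(\widetilde F)\not\equiv0\pmod p\qquad\mbox{and}\qquad\Psi(P_I\cap T^{(k)})\subseteq p^e\Z .
\end{equation}
Indeed, such a function descends to the multihomogeneous component of $A$ containing $f$. The part of $T^{(k)}$ in this component is the image of $P_I\cap T^{(k)}$, because it is spanned by elements $u_0[u_1,\dots,u_k]u'$ with monomial entries.

Let $\Lambda$ be the exterior algebra on the $\theta_a$ $(a\in Z)$, and let $\tau\colon\Lambda\to\Z$ be the coefficient of $\theta_Z$. Fix $\nu$ and a monomial $u\in P_I$. To the vertices of $Y$ we attach the elements
\[
\zeta_{\vx{i,a}}=h_{w_{\nu i}\,a}(u)\,\theta_a\quad(a\in Z),\qquad \zeta_{\vx{i,0}}=-\sum_{a\in Z}\zeta_{\vx{i,a}} ,
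\]
and we attach $0$ to the other vertices. Put
\[
\Pi_\nu(u)=\sum_U\zeta_U\otimes\vx U_u\ \in\ \Lambda\otimes C_{s-1}(Y).
\]
Here $U$ runs over the admissible sets with $r$ vertices in each row. The element $\zeta_U$ is the product of the $\zeta$'s over $U$, and $\vx U_u$ is the simplex on $U$, oriented by the order of the factors in $\zeta_U$. Its special vertices $\vx{i,0}$ are ordered as the anchors $w_{\nu i}$ are ordered in $u$.

The $\zeta$'s of each row add up to $0$. Also, a product of $\zeta$'s vanishes if it involves a vertex twice or two vertices with the same auxiliary variable. Hence \emph{$\Pi_\nu(u)$ is a cycle}. Moreover, $\Pi_\nu(\sigma u)=\sigma\Pi_\nu(u)$ for $\sigma$ in the $\nu$th factor of $S_m^n$, and the other factors do not change $\Pi_\nu(u)$.

Multiplying the components in $\Lambda$, define
\[
\Pi(u)=\tau\bigl(\Pi_1(u)\cdots\Pi_n(u)\,\psi_Z(u)\bigr)\in C_{s-1}(Y)^{\otimes n}.
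\]
Consider the coefficient of $y_1\otimes\dots\otimes y_n$ in $\Pi(u)$ as a function of $u$. Let $L$ be the set of anchors corresponding to the special vertices of the simplices $y_\nu$. Up to sign, this function is the product of $ns-|L|$ functions $h_{wa}$, an order function of $L$, and a coefficient of $\psi_Z\prod_{w\in L}\ell_w$. By Lemma \ref{pfaffian}, it has weight at most $ns$, and at most $ns-1$ if $L\ne\emptyset$.

Since $\widetilde F\in J_{ns}$, Lemma \ref{weight} shows that the coefficients of $\Pi(\widetilde F)$ with $L\ne\emptyset$ vanish. Those with $L=\emptyset$ are the corresponding coefficients of $\pi(\widetilde F)$. By Lemmas \ref{multiplicative} and \ref{value},
\begin{equation}\label{PiF}
\Pi(\widetilde F)=\kappa\varepsilon\alpha_1\otimes\dots\otimes\kappa\varepsilon\alpha_n .
\end{equation}

The cycles form a direct summand of the free abelian group $C_{s-1}(Y)$. So, by Lemma \ref{seed} ii), there are homomorphisms $\phi_\nu\colon C_{s-1}(Y)\to\Z$ and $\phi_{\nu,\sigma}\colon C_{s-1}(Y)\to\Z$ $(\sigma\in S_m)$ such that
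\[
\phi_\nu(\kappa\varepsilon\alpha_\nu)\not\equiv0\pmod p\qquad\mbox{and}\qquad\phi_\nu(\sigma y)=\phi_\nu(y)+p\,\phi_{\nu,\sigma}(y)
\]
for all cycles $y$. Let $\sigma_\nu(u)$ be the permutation of $W_\nu$ that puts these anchors in increasing order in $u$. Define
\begin{align*}
\Phi_\nu(u)&=\phi_\nu\bigl(\Pi_\nu(\sigma_\nu(u)u)\bigr)=\phi_\nu\bigl(\Pi_\nu(u)\bigr)+p\,\phi_{\nu,\sigma_\nu(u)}\bigl(\Pi_\nu(u)\bigr)\in\Lambda,\\
\Psi(u)&=\tau\bigl(\Phi_1(u)\cdots\Phi_n(u)\,\psi_Z(u)\bigr).
\end{align*}
The first expression for $\Phi_\nu$ shows that $\Psi$ is $S_m^n$-invariant. The second gives a decomposition
\[
\Psi=\Psi_0+p\Psi_1+\dots+p^n\Psi_n,\qquad\Psi_0=(\phi_1\otimes\dots\otimes\phi_n)\circ\Pi .
\]
Here $\Psi_i$ is integer-valued. It is a sum of coefficients of $\Pi$, each multiplied by order functions of $i$ of the sets $W_\nu$. Thus $\Psi_i$ has weight at most $ns+i(m-1)$.

Since $k\ge2\bigl(ns+(e-1)(m-1)\bigr)+3$, Lemma \ref{weight} shows that $\Psi_i$ vanishes on $P_I\cap T^{(k)}$ for $i<e$. This proves the second condition in (\ref{goal}). By (\ref{PiF}),
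\[
\Psi(\widetilde F)\equiv\prod_\nu\phi_\nu(\kappa\varepsilon\alpha_\nu)\not\equiv0\pmod p ,
\]
which is the first condition.

Hence a suitable multiple of $f$ has order $p^e$ modulo $T^{(k)}$. If $p=2$ then $m=4$, and we can take $r=2$ and $s=8$. This completes the proof of Theorem \ref{precise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a prime $p$ and $e\ge1$. Given $k$, let $n$ be the least integer such that $k\le2n(s+1)+1$. Then $k>2ns+2n-2s-1$. So both inequalities of Theorem \ref{precise} hold once $n\ge s+2+(e-1)(p^2-1)$, and hence for all sufficiently large $k$.

The additive group of $A/T^{(k)}$ is the direct sum of its multihomogeneous components. By renaming the variables we obtain elements of order $p^e$ in infinitely many of these components. Thus, for all large $k$, the group $G^{(k)}$ contains the direct sum of infinitely many copies of $\Z/p^e$. Since a finite abelian group is a finite direct sum of cyclic groups of prime power order, the theorem follows.
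\end{proof}

\end{document}
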